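# The local h-vector of the cluster subdivision from one recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanasiadis and Savvidou computed the local $h$- and $\gamma$-vectors of the cluster subdivision of every finite root system, and interpreted them by noncrossing partitions. We give a short proof that assumes no enumerative result about cluster complexes or noncrossing partitions. One recurrence governs all types. One quadratic equation solves it in types $A$, $B$ and $D$, and the exceptional types can be checked by hand.

## 1. Introduction

Let $\Phi$ be a finite root system, not necessarily crystallographic, with simple roots $\alpha_i$ ($i\in I$) and rank $n=|I|$. We identify $I$ with the vertex set of the Coxeter diagram.

For $J\subseteq I$, let $\Delta_J$ be the cluster complex [FZ] of the parabolic subsystem $\Phi_J$. It has dimension $|J|-1$, and its vertices are the positive roots of $\Phi_J$ and the roots $-\alpha_j$ for $j\in J$. Let $\Delta_J^+$ be the subcomplex induced on the positive roots.

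The *cluster subdivision* is $\Delta_I^+$, viewed as a subdivision of the simplex $2^I$ whose restriction to the face $J$ is $\Delta^+_J$. Its local $h$-polynomial [St] is

$$\ell(\Phi,x)=\sum_{J\subseteq I}(-1)^{n-|J|}\sum_{F\in\Delta_J^+}x^{|F|}(1-x)^{|J|-|F|}.$$

A partition of a linearly ordered set is *noncrossing* if there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another. A singleton block $\{j\}$ is *nested* if some block has elements on both sides of $j$.

Let $NC(n)$ be the set of noncrossing partitions of $\{1,\dots,n\}$. Let $NC^B_+(n)$ be the set of noncrossing partitions of $1<\dots<n<-1<\dots<-n$ that are invariant under negation and have no *zero block*, that is, no block $M=-M$.

**Theorem** (Athanasiadis–Savvidou [AS]). *Let $\Phi$ be irreducible of rank $n$.*

**(a)** *We have $\ell(\Phi,x)=\sum_{1\le i\le n/2}\xi_i\,x^i(1+x)^{n-2i}$, where in types $A_n$, $B_n$, $D_n$, respectively,*

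$$\xi_i=\frac1{n-i+1}\binom ni\binom{n-i-1}{i-1},\qquad \binom ni\binom{n-i-1}{i-1},\qquad \frac{n-2}{i}\binom{2i-2}{i-1}\binom{n-2}{2i-2}.$$

*In the other types the values are as follows.*

| type | $\xi_1,\xi_2,\dots$ | coefficients of $x,\dots,x^{n-1}$ in $\ell$ |
|---|---|---|
| $I_2(m)$ | $m-2$ | $m-2$ |
| $H_3$ | 8 | 8, 8 |
| $H_4$ | 42, 40 | 42, 124, 42 |
| $F_4$ | 10, 9 | 10, 29, 10 |
| $E_6$ | 7, 35, 13 | 7, 63, 125, 63, 7 |
| $E_7$ | 16, 124, 112 | 16, 204, 644, 644, 204, 16 |
| $E_8$ | 44, 484, 784, 120 | 44, 748, 3380, 5472, 3380, 748, 44 |

**(b)** *The coefficient of $x^i$ in $\ell(\Phi,x)$ is:*

- *in type $A_n$, the number of partitions in $NC(n)$ with $i$ blocks and all singletons nested;*
- *in type $B_n$, the number of partitions in $NC^B_+(n)$ with $i$ pairs $\{M,-M\}$ of blocks and all positive singletons nested;*
- *in type $D_n$, $n-2$ times the number of partitions in $NC(n-1)$ with $i$ blocks.*

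**(c)** *In type $A_n$ (respectively $B_n$), $\xi_i$ counts the singleton-free partitions in $NC(n)$ with $i$ blocks (respectively in $NC^B_+(n)$ with $i$ pairs of blocks).*

Parts (a) and (b) are Theorems 1.1 and 1.2 of [AS], and (c) is a supplement proved there. Since $\ell$ is multiplicative over irreducible components (§2), it follows that the local $\gamma$-vector $(\xi_i)$ is nonnegative for every $\Phi$. The independent result of [AS] on barycentric subdivisions is not treated here.

### Previous work

The only earlier proof of the full theorem that I know is the original one. It starts from the $h$-polynomials of the complexes $\Delta^+_J$, computed type by type in [AT], and then uses four different arguments.

- Types $A$ and $B$ use enumerations of noncrossing partitions from [Kr] and [A1], inclusion–exclusion, and an equivalence relation on partitions in each type.
- Type $D$ uses an induction, a generating function identity, a binomial identity and the known $\gamma$-vector of the associahedron.
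- Types $E$ and $F$ are computed from the formulas of [AT].
- Types $H$ and $I$ use counts of positive clusters and of roots with full support.

Later, Barnard and Reading [BR] gave type-independent interpretations of the coefficients of $\ell$. Zhang [Zh] and Chapoton [Ch] took (a) as input to prove real-rootedness and to compute $\Gamma$-triangles.

### What is new

The contribution is the proof. It never computes the $h$-polynomial of $\Delta_J^+$. It obtains $\ell$ directly from the full complexes $\Delta_J$, which have a rotational symmetry that their positive parts lack. All the enumerative inputs listed above then become unnecessary, as do the equivalence relations and the binomial identity. Even the symmetry of $\ell$ is derived rather than assumed. The classification is still used, since the statement is type by type.

Several ingredients are known, and each is proved below.

- Identity (1) appears in [A2] and [Ch]. Chapoton uses its consequences (7) in the opposite direction, starting from the theorem.
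- Recurrence (3) is the face recurrence of Fomin and Zelevinsky [FZ, §3].
- The operator $\partial$, and the use of differential equations for associahedra, follow Buchstaber [Bu].
- The polynomials $a_n,b_n,d_n$ are the Narayana polynomials of types $A,B,D$ [Re].
- The encoding of type $B$ partitions by marked blocks can be found in [Ki].

### What is assumed

We use the list of Coxeter diagrams with their Coxeter numbers, and three basic structural properties of cluster complexes. These are in [FZ, Proposition 2.5 and §3]. See [FR, §§2–3 and Lemma 6.1] for a treatment that includes the noncrystallographic types.

- **(C1)** $\Delta_J$ is the join of the cluster complexes of the connected components of $J$.
- **(C2)** The link of $-\alpha_j$ in $\Delta_J$ is $\Delta_{J\setminus j}$.
- **(C3)** If $\Phi$ is irreducible with Coxeter number $h$, then $\Delta_I$ has an automorphism such that the negative simple roots make up the fraction $2/(h+2)$ of every vertex orbit.

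We also use Lagrange inversion [Ge]: if $v=z\psi(v)$ with $\psi(0)=1$, then

$$[z^n]\,\frac vz=\frac1{n+1}[v^n]\,\psi(v)^{n+1},\qquad [z^n]\,\frac{zv'}v=[v^n]\,\psi(v)^n .$$

A prime always denotes $d/dz$. Only the Coxeter diagram matters below, so $C_n$ is covered by $B_n$, and $G_2$ by $I_2(6)$.

## 2. The recurrence

Put $p=s+t$ and $q=st$. Let $\partial=\partial/\partial s+\partial/\partial t$, so that $\partial p=2$, $\partial q=p$ and $\partial(s-t)=0$. Define

$$P_J=\sum_{F\in\Delta_J}t^{|F|}(s-t)^{|J|-|F|},\qquad L_J=\sum_{K\subseteq J}(-s)^{|J\setminus K|}P_K^+,$$

where $P^+_K$ is defined like $P_K$, using $\Delta^+_K$. Then $\ell(\Phi,x)$ is $L_I$ at $(s,t)=(1,x)$. To prove (a), we will show that $L_I=\sum\xi_iq^ip^{n-2i}$.

By (C1), the polynomials $P_J$, $P^+_J$ and $L_J$ are multiplicative over the components of $J$. We write $P(X)$ and $L(X)$ when $J$ has type $X$.

Sorting faces by their negative roots and using (C2) gives $P_J=\sum_{K\subseteq J} t^{|J\setminus K|}P_K^+$. Inverting the definition of $L$ gives $P^+_J=\sum_{K\subseteq J} s^{|J\setminus K|}L_K$. Hence

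$$P_J=\sum_{K\subseteq J}p^{|J\setminus K|}L_K.\tag{1}$$

Now let $I=\{1,\dots,n\}$, and suppose that for each $k\le e$ no edge joins $\{1,\dots,k-1\}$ to $\{k+1,\dots,n\}$. Grouping the sets $K$ in (1) by their least missing vertex gives

$$P_I=p\sum_{k=1}^{e}L_{\{1,\dots,k-1\}}\,P_{\{k+1,\dots,n\}}+\sum_{K\supseteq\{1,\dots,e\}}p^{n-|K|}L_K.\tag{2}$$

For a path, we number the vertices in order and take $e=n$, so the last sum is $L_I$. For a branched diagram, we let $1,\dots,e$ run along a longest arm and end at the branch vertex.

So $L$ is determined by $P$, and the next lemma determines $P$.

**Lemma.** *If $\Phi$ is irreducible, then $P_I$ is the unique polynomial with $P_I(s,0)=s^n$ and*

$$\partial P_I=\frac{h+2}2\sum_{i\in I}P_{I\setminus i}.\tag{3}$$

*Proof.* At $t=0$ only the empty face contributes, giving $s^n$. Since $\partial(s-t)=0$,

$$\partial P_I=\sum_{\text{vertices }\beta}\ \sum_{F\ni\beta}t^{|F|-1}(s-t)^{n-|F|}.$$

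The inner sum is constant on the orbits in (C3). By (C2) it equals $P_{I\setminus i}$ when $\beta=-\alpha_i$. This proves (3).

For uniqueness, a polynomial killed by $\partial$ is a polynomial in $s-t$, so it is zero if it vanishes at $t=0$. ∎

## 3. Part (a) in types A, B and D

We use the conventions $A_0=B_0=\varnothing$, $B_1=A_1$, $D_2=A_1\times A_1$ and $D_3=A_3$.

Let $u=z+pz^2+(p^2+q)z^3+\cdots$ be the power series defined by

$$u=z(1+su)(1+tu),\qquad\text{equivalently}\qquad \frac1z=\frac1u+p+qu.\tag{4}$$

Define

$$a=\sum_{n\ge0}a_nz^n=\frac uz,\qquad b=\sum_{n\ge0}b_nz^n=\frac{zu'}u,\qquad d=\sum_{n\ge2}d_nz^n,\quad d_n=b_n-nq\,a_{n-2}.$$

Applying $d/dz$ and $\partial$ to the second form of (4) gives $(1-qu^2)u'=u^2/z^2$ and $(1-qu^2)\,\partial u=u^2(2+pu)$. Since $a=1+pu+qu^2$, these equations say

$$b=\frac a{1-qu^2},\qquad \partial u=u^2(1+b)=u\,(zu)'.\tag{5}$$

### Step 1: $P(A_n)=a_n$, $P(B_n)=b_n$ and $P(D_n)=d_n$

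We have $a_0=b_0=1$, $a_1=b_1=p$ and $d_2=p^2$. At $t=0$ we have $a_n=b_n=d_n=s^n$. By the Lemma and induction, it remains to check (3). The sums below run over $i,j\ge0$ with $i+j=n-1$.

*Type $A_n$.* Here $h=n+1$, and deleting a vertex leaves $A_i\times A_j$. The coefficient of $z^{n+1}$ in $\partial u=u(zu)'$ is

$$\partial a_n=\sum (j+2)\,a_ia_j=\frac{n+3}2\sum a_ia_j,\tag{6}$$

where the second equality comes from exchanging $i$ and $j$.

*Type $B_n$.* Here $h=2n$, and deleting a vertex leaves $A_i\times B_j$. From $ub=zu'$ we get $\sum a_ib_j=na_{n-1}$. By (5), $\partial b=z(\partial u/u)'=z(zu)''$. Hence

$$\partial b_n=(n+1)\,n\,a_{n-1}=(n+1)\sum a_ib_j.$$

*Type $D_n$, $n\ge3$.* Here $h=2n-2$, and deleting a vertex leaves $A_{n-1}$ (twice) or $A_i\times D_j$ with $j\ge2$. By (6), $\sum_{j\ge2}j\,a_ia_{j-2}=\partial a_{n-2}$. Together with the type $B$ identities, this gives

$$2a_{n-1}+\sum_{j\ge2}a_id_j=(n+1)a_{n-1}-p\,a_{n-2}-q\,\partial a_{n-2}=\frac1n\,\partial d_n .$$

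This verifies (3) in all three types.

### Step 2: the local series

Let $\mathcal A=\sum_{n\ge0}L(A_n)z^n$, $\mathcal B=\sum_{n\ge0}L(B_n)z^n$ and $\mathcal D=\sum_{n\ge2}L(D_n)z^n$. Put $r=pz$ and $w=qzu$.

Apply (2), with the double edge of $B_n$ placed last. In type $D_n$ we have $e=n-2$, and the last sum of (2) is $L(D_n)+2pL(A_{n-1})+p^2L(A_{n-2})$. Thus

$$a=\mathcal A+r\mathcal Aa,\qquad b=\mathcal B+r\mathcal Ab,\qquad d=\mathcal D+r\mathcal Ad+2r(\mathcal A-1)+r^2\mathcal A.\tag{7}$$

By (4) and (5),

$$1/a=1-r-w,\qquad 1/b=1-r-2w.$$

So the first two equations of (7) give

$$\mathcal A=\frac a{1+pu}=\frac1{1-qzu},\qquad \mathcal B=\frac b{1+pu}=\frac{\mathcal A}{1-qu^2}.\tag{8}$$

For type $D$, use $b-1=(r+2w)b$ to write

$$d=b-1-r-qz(zu)'=b-1-r-w(1+b)=(r+w)(b-1).$$

Multiplying the third equation of (7) by $1/\mathcal A=1-w$ now gives

$$\begin{aligned}(1-w)\mathcal D&=(1-r-w)\,d-r(r+2w)\\&=(b-1)\big[(1-r-w)(r+w)-r(1-r-2w)\big]\\&=(b-1)\,w(1-w).\end{aligned}$$

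Hence $\mathcal D=w(b-1)=qz(zu'-u)$, that is,

$$L(D_n)=(n-2)\,q\,a_{n-2}.\tag{9}$$

### Step 3: the coefficients

Let $v=z\mathcal A=u/(1+pu)$, so that $u=v/(1-pv)$. By (8),

$$\frac vz=\mathcal A=1+quv=1+\frac{qv^2}{1-pv},\qquad \frac{zv'}v=\frac b{1+pu}=\mathcal B.\tag{10}$$

For $n\ge1$, the binomial theorem gives

$$[v^n]\Big(1+\frac{qv^2}{1-pv}\Big)^N=\sum_{1\le i\le n/2}\binom Ni\binom{n-i-1}{i-1}q^ip^{n-2i}.$$

Lagrange inversion, with $N=n+1$ and $N=n$, now yields (a) in types $A_n$ and $B_n$.

Applied to $u=z(1+pu+qu^2)$, Lagrange inversion gives

$$a_n=\sum_{k\le n/2}\frac{n!\;q^kp^{n-2k}}{k!\,(k+1)!\,(n-2k)!},\qquad b_n=\sum_{k\le n/2}\frac{n!\;q^kp^{n-2k}}{k!\,k!\,(n-2k)!}.\tag{11}$$

Substituting $a_{n-2}$ into (9), with $k=i-1$, yields (a) in type $D_n$.

## 4. Parts (b) and (c)

Give a partition the weight $x^{\#\text{blocks}}z^{\#\text{points}}$. For (b), set $(s,t)=(1,x)$, so that $q=x$.

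**Types A and D.** Call a nonempty noncrossing partition *prime* if its first and last points lie in the same block, its *outer block*. Every noncrossing partition is uniquely a concatenation of primes. Its nonnested singletons are exactly its one-point primes.

Let $xU$ be the generating function of nonempty noncrossing partitions. Deleting the last point is a bijection from primes with at least two points to nonempty noncrossing partitions, and it preserves the number of blocks. Therefore

$$1+xU=\frac1{1-xz-xzU},\qquad\text{that is,}\qquad U=z(1+U)(1+xU).$$

So $U=u$. Thus $xa_{n-2}$ enumerates $NC(n-1)$ by blocks, and (9) is (b) in type $D$.

Forbidding one-point primes gives the series $1/(1-xzu)$. This is $\mathcal A$ by (8), which proves (b) in type $A$.

**Type B.** Given $\pi\in NC^B_+(n)$, let $\rho\in NC(n)$ be its restriction to the positive points. Mark the blocks of $\rho$ that are joined in $\pi$ to negative points.

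Since $\pi$ is noncrossing, the marked blocks are outer blocks of primes. Call them $M_1,\dots,M_m$ from left to right. By symmetry they are joined to $-M_1,\dots,-M_m$ in some order, and the only noncrossing way is to join $M_j$ to $-M_{m+1-j}$. As there is no zero block, $m$ is even.

Conversely, this rule turns any $\rho\in NC(n)$ with an even number $m$ of marked primes into an element of $NC_+^B(n)$ with $|\rho|-m/2$ pairs of blocks. Its nonnested positive singletons are the unmarked one-point primes of $\rho$ with no marked prime to their left.

Cut $\rho$ just before each marked prime. The partitions counted in (b) then correspond to a possibly empty partition with all singletons nested, followed by an even number of arbitrary nonempty noncrossing partitions. Their generating function, by pairs of blocks and by $n$, is

$$\mathcal A\sum_{m\text{ even}}x^{-m/2}(xu)^m=\frac{\mathcal A}{1-xu^2}=\mathcal B,\tag{12}$$

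by (8). This completes (b).

**Part (c).** Set instead $p=1$ and $q=x$, so that $L_I=\sum\xi_ix^i$. Let $Y$ be the generating function of singleton-free noncrossing partitions. Decomposing along the block of the first point gives $Y=1+x\sum_{k\ge2}(zY)^k$. Hence $Y=\mathcal A$ by (10).

In type $B$, cut $\rho$ as above. Then $\pi$ is singleton-free exactly when the initial piece has no singleton and each later piece has none except possibly its first point. Each later piece therefore has generating function $x\sum_{k\ge1}(zY)^k=xv/(1-v)=xu$. So (12) applies again, which proves (c).

## 5. Part (a) in the exceptional types

Write $(c_0,c_1,\dots)$ for a homogeneous polynomial $\sum_k c_kq^kp^{N-2k}$. These vectors multiply as coefficient lists of polynomials, and a factor $p$ leaves them unchanged. Section 3 gives $P(A_1)=(1)$, $L(A_1)=0$ and the following values.

| type | $P$ | $L$ |
|---|---|---|
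| $A_2$ | (1, 1) | (0, 1) |
| $A_3$ | (1, 3) | (0, 1) |
| $A_4$ | (1, 6, 2) | (0, 1, 2) |
| $A_5$ | (1, 10, 10) | (0, 1, 5) |
| $A_6$ | (1, 15, 30, 5) | (0, 1, 9, 5) |
| $A_7$ | (1, 21, 70, 35) | (0, 1, 14, 21) |
| $B_3$ | (1, 6) | (0, 3) |
| $D_5$ | (1, 15, 15) | (0, 3, 9) |
| $D_6$ | (1, 24, 54, 8) | (0, 4, 24, 8) |
| $D_7$ | (1, 35, 140, 70) | (0, 5, 50, 50) |

Suppose that $\sum_iP_{I\setminus i}=(\sigma_0,\sigma_1,\dots)$. Since $\partial p=2$ and $\partial q=p$, the Lemma shows that $P_I=(\gamma_0,\dots,\gamma_{\lfloor n/2\rfloor})$ provided that

$$\gamma_0=1,\qquad (k+1)\gamma_{k+1}=\tfrac{h+2}2\,\sigma_k-2(n-2k)\gamma_k\quad(0\le k<n/2),$$

where $\gamma_k=0$ for $k>n/2$. This gives the next table, row by row.

| type | $h$ | diagrams $I\setminus i$ | $\sigma$ | $P$ |
|---|---|---|---|---|
| $I_2(m)$ | $m$ | $A_1,\ A_1$ | (2) | $(1,m-2)$ |
| $H_3$ | 10 | $I_2(5),\ A_1^2,\ A_2$ | (3, 4) | (1, 12) |
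| $H_4$ | 30 | $H_3,\ A_1I_2(5),\ A_1A_2,\ A_3$ | (4, 19) | (1, 56, 40) |
| $F_4$ | 12 | $B_3,\ B_3,\ A_1A_2,\ A_1A_2$ | (4, 14) | (1, 20, 9) |
| $E_6$ | 12 | $D_5,\ D_5,\ A_1A_4,\ A_1A_4,\ A_1A_2^2,\ A_5$ | (6, 54, 45) | (1, 30, 69, 13) |
| $E_7$ | 18 | $E_6,\ A_1D_5,\ A_2A_4,\ A_1A_2A_3,\ A_1A_5,\ D_6,\ A_6$ | (7, 105, 189, 28) | (1, 56, 245, 140) |
| $E_8$ | 30 | $E_7,\ A_1E_6,\ A_2D_5,\ A_3A_4,\ A_1A_2A_4,\ A_1A_6,\ D_7,\ A_7$ | (8, 189, 612, 286) | (1, 112, 840, 1024, 120) |

It remains to apply (2). For the paths, with the edge labelled 5 placed last in type $H$, the difference $P-L$ is

$$\begin{aligned}
I_2(m)&:\quad P(A_1)=(1),\\
H_3&:\quad P(I_2(5))+L(A_2)=(1,4),\\
H_4&:\quad P(H_3)+L(A_2)+L(A_3)=(1,14),\\
F_4&:\quad P(B_3)+L(A_2)+L(B_3)=(1,10).
\end{aligned}$$

For $E_n$ we have $e=n-3$. Put $E_5=D_5$, $E_4=A_4$ and $E_3=A_1\times A_2$. Two of the eight sets in the last sum of (2) have an isolated vertex and contribute zero. Hence

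$$P(E_n)-L(E_n)=\sum_{k=0}^{n-4}L(A_k)P(E_{n-1-k})+\big[L(A_{n-3})+2L(A_{n-2})+L(A_{n-1})+L(D_{n-1})\big].$$

The sum and the bracket evaluate to

$$\begin{aligned}
E_6&:\quad (1,16,16)+(0,7,18)=(1,23,34),\\
E_7&:\quad (1,32,76,15)+(0,8,45,13)=(1,40,121,28),\\
E_8&:\quad (1,59,269,159)+(0,9,87,81)=(1,68,356,240).
\end{aligned}$$

Subtracting these seven differences from the corresponding $P$ gives the vectors $(0,\xi_1,\xi_2,\dots)$ stated in (a). Expanding $\sum\xi_ix^i(1+x)^{n-2i}$ gives the stated coefficients of $\ell$. This completes the proof of the theorem. ∎

## References

[A1] C. A. Athanasiadis, On noncrossing and nonnesting partitions for classical reflection groups, *Electron. J. Combin.* 5 (1998), R42.

[A2] C. A. Athanasiadis, Gamma-positivity in combinatorics and geometry, *Sém. Lothar. Combin.* 77 (2018), B77i.

[AS] C. A. Athanasiadis and C. Savvidou, The local $h$-vector of the cluster subdivision of a simplex, *Sém. Lothar. Combin.* 66 (2012), B66c; arXiv:1204.0362.

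[AT] C. A. Athanasiadis and E. Tzanaki, On the enumeration of positive cells in generalized cluster complexes and Catalan hyperplane arrangements, *J. Algebraic Combin.* 23 (2006), 355–375.

[BR] E. Barnard and N. Reading, Coxeter-biCatalan combinatorics, *J. Algebraic Combin.* 47 (2018); arXiv:1605.03524.

[Bu] V. M. Buchstaber, Ring of simple polytopes and differential equations, *Tr. Mat. Inst. Steklova* 263 (2008), 18–43.

[Ch] F. Chapoton, A note on gamma triangles and local gamma vectors (with an appendix by A. Bostan), *Ann. Fac. Sci. Toulouse Math.* 29 (2020), 907–925.

[FR] S. Fomin and N. Reading, Generalized cluster complexes and Coxeter combinatorics, *Int. Math. Res. Not.* 2005, no. 44, 2709–2757; arXiv:math/0505085.

[FZ] S. Fomin and A. Zelevinsky, $Y$-systems and generalized associahedra, *Ann. of Math.* 158 (2003), 977–1018.

[Ge] I. M. Gessel, Lagrange inversion, *J. Combin. Theory Ser. A* 144 (2016), 212–249.

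[Ki] J. S. Kim, New interpretations for noncrossing partitions of classical types, *J. Combin. Theory Ser. A* 118 (2011); arXiv:0910.2036.

[Kr] G. Kreweras, Sur les partitions non croisées d'un cycle, *Discrete Math.* 1 (1972), 333–350.

[Re] V. Reiner, Non-crossing partitions for classical reflection groups, *Discrete Math.* 177 (1997), 195–222.

[St] R. P. Stanley, Subdivisions and local $h$-vectors, *J. Amer. Math. Soc.* 5 (1992), 805–851.

[Zh] P. B. Zhang, The local $h$-polynomials of cluster subdivisions have only real zeros, *Bull. Aust. Math. Soc.* 98 (2018), 258–264.
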